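\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RB}{\mathbb{R}_{\mathrm{Bohr}}}
\newcommand{\qR}{\overline{\mathbb{R}}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\Con}{\mathcal{A}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\At}{\widetilde{\mathcal{A}}}
\newcommand{\Paths}{\mathcal{P}}
\newcommand{\aA}{\mathfrak{A}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quantization versus Reduction in Loop Quantum Cosmology:\\ A Short Proof}
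\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanusch proved that, for homogeneous isotropic connections, quantization and symmetry reduction of the configuration space commute if holonomies are taken along linear curves, but not if they are taken along embedded analytic curves. We give a short, self-contained proof. Cutting off an invariant connection near straight lines produces an invariant generalized connection that takes the value $-1$ on unit segments and $1$ on all bent curves. For invariant smooth connections, on the other hand, bending a segment changes its holonomy by at most the total curvature. Both facts follow from one elementary inequality, which also identifies the quantized reduced space with $\RR\sqcup\RB$. We need neither the theorem that every homomorphism of paths is a generalized connection, nor an explicit holonomy along any bent curve.
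\end{abstract}

\tableofcontents

\section{Introduction}
The configuration space of loop quantum gravity is a compactification $\Ab$ of the space of smooth $\SU$-connections, built from the holonomies along some set of curves. A symmetry can be imposed before or after compactifying. In homogeneous isotropic loop quantum cosmology, the symmetry is a group $E$ of Euclidean motions. The first option then leads to the closure $\At_E$ of the invariant smooth connections, and the second to the set $\Ab_E$ of all invariant points of $\Ab$. The main theorem of Hanusch \cite[Subsection 4.4]{Han} compares the two, for linear and for embedded analytic curves:
\begin{align}
\label{eq:main}
 \RB\cong\At_{E,\lin}=\Ab_{E,\lin}\qquad\quad\text{and}\qquad\quad
 \RR\sqcup\RB\cong\At_{E,\omega}\subsetneq\Ab_{E,\omega}.
\end{align}
In the analytic case, his proof involves three steps:
\begin{itemize}
\item
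\emph{Producing generalized connections.} Following Ashtekar and Lewandowski \cite{AL}, every homomorphism of paths is shown to be a point of $\Ab$. This requires refining finitely many analytic curves into a graph and prescribing the holonomies on its edges. Invariant homomorphisms supported on circular arcs are then constructed.
\item
\emph{Excluding one of them from $\At_{E,\omega}$.} This is done by counting the points of $\RR\sqcup\RB$ that are trivial on all linear curves, so it depends on the third step.
\item
\emph{Computing $\At_{E,\omega}$.} The homeomorphism with $\RR\sqcup\RB$ is quoted from Fleischhack \cite{FleConf}, who derives it from an asymptotic analysis of the holonomy equation. Brunnemann and Koslowski \cite{BK} treat the asymptotics by a Liouville--Green expansion, and Engle \cite{Eng} writes out the leading term.
\end{itemize}
This approach is developed further in \cite{HanThesis}. The simplest earlier proof known to us is the one in Fleischhack's review \cite[Subsections 4.7 and 4.8]{FleKin}. It shortens the original argument, but also works with the description of generalized connections as homomorphisms of paths.

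Here, we replace the three steps by one inequality (Lemma \ref{lem:basic}), applied to three test functions. The first two give the proper inclusion in a few lines, without any knowledge of the space $\At_{E,\omega}$. The third determines this space. Beyond elementary analysis, we use only the Stone--Weierstrass theorem, the identity $\mathrm{Spec}\,C(X)=X$ for compact Hausdorff $X$, and the denseness of $\RR$ in $\RB$.

Several ideas are borrowed. Prescribing a generalized connection on one class of curves and making it trivial on all others is Hanusch's device, and \cite{Han} already contains a non-invariant example supported on lines. In the linear case, we extract a character of $\RR$ as in \cite{Han,FleKin}. The third test function adapts the standard proof of the adiabatic theorem \cite{Kato}, and involves the parallel frame of a curve \cite{Bishop}. We have not compared our counterexample in detail with the one in \cite[Subsection 4.8]{FleKin}, and claim no priority for its choice. Our contribution is a complete proof of \eqref{eq:main} from the few facts just listed.

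The material is arranged in the following way:
\begin{itemize}
\item Section \ref{sec:prel} fixes the setting and proves the basic inequality.
\item Section \ref{sec:gen} realizes $\Ab$ inside a power of $\SU$ and constructs the counterexample.
\item Section \ref{sec:red} estimates the holonomies of invariant connections and proves \eqref{eq:main}. Two routine verifications are collected in the appendix.
\end{itemize}

\section{Preliminaries}
\label{sec:prel}

\subsection{Notations}
We compute in the quaternions $\HH$, with their multiplicative norm $|\cdot|$. The units $\qi,\qj,\qk$ correspond to the matrices $\tau_1,\tau_2,\tau_3$ of \cite{Han}. Thus $\SU$ is the unit sphere, $\RR^3=\mathfrak{su}(2)$ is the space of imaginary quaternions, and $\CC=\RR+\RR\qi$ is the commutant of $\qi$. Orthogonal vectors in $\RR^3$ anticommute, and their product lies in $\RR^3$. A unit vector $T$ satisfies $T^2=-1$ and $e^{sT}=\cos s+T\sin s$.

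An element $g=(v,\sigma)$ of $E:=\RR^3\rtimes\SU$ acts on $\RR^3$ by $gx:=v+\sigma x\sigma^{-1}$, and on the principal bundle $\RR^3\times\SU$ by $(x,s)\mapsto(gx,\sigma s)$.

Let $\Paths_\omega$ be the set of curves $\gamma\colon[a,b]\to\RR^3$ that extend to an analytic immersive embedding of an open interval. Its elements of constant velocity form the set $\Paths_\lin$ of {\bf linear} curves, which contains
\begin{align*}
 \gamma_{T,\ell}\colon[0,\ell]\to\RR^3,\quad t\mapsto tT\qquad\text{for}\quad |T|=1,\quad\ell>0.
\end{align*}
A curve is called {\bf straight} if its image lies in a line. The symbol $\Paths$ stands for either of the $E$-invariant sets $\Paths_\lin$ and $\Paths_\omega$. Spaces built from $\Paths$ carry the corresponding index where necessary.

\subsection{Connections and holonomies}
By pullback along $x\mapsto(x,1)$, we identify the set $\Con$ of smooth connections with the set of smooth $\RR^3$-valued 1-forms $A$ on $\RR^3$. The action of $E$ then reads
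\begin{align}
\label{eq:action}
 (gA)_{gx}(\sigma w\sigma^{-1})=\sigma A_x(w)\sigma^{-1}.
\end{align}
Its fixed point set $\Con_E$ consists of the connections $A^c:=c\,\dd x$ with $c\in\RR$, cf.\ Appendix \ref{app:inv}.

The {\bf holonomy} of $A$ along $\gamma\colon[a,b]\to\RR^3$ is $h_\gamma(A):=h(b)$, where $h\colon[a,b]\to\SU$ solves
\begin{align*}
 \dot h=-A(\dot\gamma)\,h,\qquad h(a)=1.
\end{align*}
It is unchanged by orientation-preserving reparametrizations, and is multiplicative under subdivision of $\gamma$. The differential equation also gives
\begin{align}
\label{eq:cov}
 h_{g\gamma}(gA)=\sigma\,h_\gamma(A)\,\sigma^{-1}\qquad\text{and}\qquad h_{\gamma_{T,\ell}}(A^c)=e^{-c\ell T}.
\end{align}
All our estimates come from the following form of variation of constants.

\begin{lemma}
\label{lem:basic}
Each $C^1$-map $f\colon[a,b]\to\HH$ satisfies
\begin{align*}
 |f(b)-h_\gamma(A)f(a)|\leq\int_a^b|\dot f+A(\dot\gamma)f|\,\dd t.
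\end{align*}
\end{lemma}
\begin{proof}
Integrate $\frac{\dd}{\dd t}(h^{-1}f)=h^{-1}(\dot f+A(\dot\gamma)f)$ and use $|h|=1$.
\end{proof}

\section{Generalized Connections}
\label{sec:gen}

\subsection{Spectra and the group action}
Let $\aA$ be the $C^*$-algebra of bounded functions on $\Con$ generated by the functions $\rho_{mn}\circ h_\gamma$, where $\gamma\in\Paths$ and $\rho_{mn}$ is a matrix entry of an irreducible representation of $\SU$. The quantum configuration space is $\Ab:=\mathrm{Spec}(\aA)$. The quantized reduced space $\At_E$ is the spectrum of the uniform closure of $\aA|_{\Con_E}$. Both have a standard concrete description in terms of the map
\begin{align*}
 \iota\colon\Con\to\SU^{\Paths},\quad A\mapsto[\gamma\mapsto h_\gamma(A)],
\end{align*}
whose target carries the compact product topology.

\begin{lemma}
\label{lem:spec}
\begin{enumerate}
\item The spaces $\Ab$ and $\At_E$ are canonically homeomorphic to the closures of $\iota(\Con)$ and $\iota(\Con_E)$, respectively. Evaluation at $A$ corresponds to $\iota(A)$.
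\item The action of $E$ extends uniquely to an action on $\Ab$ by homeomorphisms. Its fixed point set $\Ab_E$ is compact, contains $\At_E$, and consists of the $\eps\in\Ab$ with
\begin{align}
\label{eq:inv}
 \eps(g\gamma)=\sigma\,\eps(\gamma)\,\sigma^{-1}\qquad\forall\:g=(v,\sigma)\in E,\quad\forall\:\gamma\in\Paths.
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $X$ be either closure. Pullback by $\iota$ maps $C(X)$ isometrically into the bounded functions on $\Con$ or $\Con_E$, respectively. By Stone--Weierstrass, the functions $\eps\mapsto\rho_{mn}(\eps(\gamma))$ generate $C(X)$. Their pullbacks generate the algebra in question, whose spectrum is therefore $X$.

2. The formula $(g\eps)(\gamma):=\sigma\eps(g^{-1}\gamma)\sigma^{-1}$ defines an action on $\SU^\Paths$ by homeomorphisms, and $g\,\iota(A)=\iota(gA)$ holds by \eqref{eq:cov}. So this action preserves $\Ab$, and the extension is unique by denseness. Its fixed points are given by the closed condition \eqref{eq:inv}, which holds on $\iota(\Con_E)$.
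\end{proof}

Closed relations between holonomies pass to the closure. In particular, each $\eps\in\Ab$ is unchanged by orientation-preserving reparametrizations and is multiplicative under subdivision.

\subsection{Connections supported on lines}
\begin{lemma}
\label{lem:cut}
For each $c\in\RR$, an element of $\Ab_{E,\omega}$ is defined by
\begin{align*}
 \eps^c(\gamma):=\begin{cases}h_\gamma(A^c)&\text{if $\gamma$ is straight,}\\ 1&\text{otherwise.}\end{cases}
\end{align*}
\end{lemma}
\begin{proof}
Since $E$ preserves straightness, \eqref{eq:inv} follows from \eqref{eq:cov}. It remains to approximate $\eps^c$ by smooth connections on any given finite set of curves. Let $L_1,\dots,L_m$ be the lines carrying the straight ones among them, and put
\begin{align*}
 p(x):=\prod_{k=1}^m\operatorname{dist}(x,L_k)^2\qquad\text{and}\qquad A_n:=e^{-np}A^c.
\end{align*}
Here $p$ is a polynomial, so $A_n$ is smooth. Along the given straight curves, we have $A_n=A^c$. If $\gamma$ is not straight, no factor of $p\circ\gamma$ vanishes identically, so $p\circ\gamma$ has finitely many zeros by analyticity. Lemma \ref{lem:basic} with $f=1$ and dominated convergence give
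\[
 |1-h_\gamma(A_n)|\leq|c|\int_a^be^{-np(\gamma(t))}\,|\dot\gamma(t)|\,\dd t\longrightarrow0\qquad\text{as}\quad n\to\infty.\qedhere
\]
\end{proof}

\section{Symmetry Reduction in Loop Quantum Cosmology}
\label{sec:red}

\subsection{Compactifications of the real line}
\label{sub:bohr}
The Bohr compactification $\RB$ is the compact group of all homomorphisms $\psi\colon\RR\to U(1)\subseteq\CC$, with the topology of pointwise convergence. The map $c\mapsto\psi_c$ with $\psi_c(\ell):=e^{c\ell\qi}$ is a continuous injective homomorphism from $\RR$ onto a dense subgroup of $\RB$ \cite[Section 1.8]{Rudin}.

We give $\qR:=\RR\sqcup\RB$ the coarsest topology for which the two maps
\begin{align*}
 \alpha\colon\qR&\to\RR\cup\{\infty\}, & \alpha(c)&:=c, & \alpha(\psi)&:=\infty,\\
 \beta\colon\qR&\to\RB, & \beta(c)&:=\psi_c, & \beta(\psi)&:=\psi
\end{align*}
are continuous, where $\RR\cup\{\infty\}$ is the one-point compactification. This is the topology used in \cite{FleConf,Han}. It is compact Hausdorff, and $\RR$ is dense in $\qR$, cf.\ Appendix \ref{app:top}.

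\subsection{Holonomies of invariant connections}
For $\gamma\in\Paths_\omega$ of length $\ell$, let $T\colon[0,\ell]\to\RR^3$ be its unit tangent as a function of arc length. Since $T\perp\dot T$, the map $K:=\frac12T\dot T$ takes values in $\RR^3$. So $\dot u=Ku$, $u(0)=1$ defines a curve $u$ in $\SU$, which does not depend on $c$. The next lemma compares $\gamma$ with the linear curve $\gamma_{T(\ell),\ell}$.

\begin{lemma}
\label{lem:bend}
\begin{enumerate}
\item For all $c\in\RR$, we have\quad $|h_\gamma(A^c)-e^{-c\ell T(\ell)}|\leq\int_0^\ell|\dot T|\,\dd t$.
\item As $|c|\to\infty$, we have\quad $h_\gamma(A^c)-e^{-c\ell T(\ell)}u(\ell)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parametrize $\gamma$ by arc length, so that $A^c(\dot\gamma)=cT$.

1. The function $f(t):=e^{-ctT(t)}=\cos ct-T(t)\sin ct$ satisfies $f(0)=1$ and $\dot f+cTf=-\dot T\sin ct$. Apply Lemma \ref{lem:basic}.

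2. From $T^2=-1$ and $T\dot T=-\dot TT$, we get $KT-TK=\dot T$, so $u^{-1}Tu$ is constant. Hence $y(t):=e^{-ctT(t)}u(t)=u(t)e^{-ctT(0)}$ satisfies
\begin{align}
\label{eq:y}
 \dot y=(K-cT)\,y,\qquad y(0)=1.
\end{align}
For $c\neq0$, take $f:=\big(1-\frac1{4c}\dot T\big)y$. Since $T\dot T-\dot TT=4K$, we obtain
\begin{align*}
 \dot f+cTf=Ky-\tfrac14(T\dot T-\dot TT)y-\tfrac1{4c}(\ddot T+\dot TK)y=-\tfrac1{4c}(\ddot T+\dot TK)y.
\end{align*}
As $|y|=1$, both this expression and $f-y$ are $O(1/|c|)$, uniformly on $[0,\ell]$. So Lemma \ref{lem:basic} gives $|y(\ell)-h_\gamma(A^c)|=O(1/|c|)$.
\end{proof}

\subsection{Quantization versus reduction}
\begin{theorem}[Hanusch \cite{Han}; the third part is due to Fleischhack \cite{FleConf}]
\label{th:main}
\leavevmode
\begin{enumerate}
\item We have $\At_{E,\omega}\subsetneq\Ab_{E,\omega}$.
\item We have $\At_{E,\lin}=\Ab_{E,\lin}$, and $\psi_c\mapsto\iota(A^c)$ extends to a homeomorphism $\RB\to\At_{E,\lin}$.
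\item The map $c\mapsto\iota(A^c)$ extends to a homeomorphism $\varsigma\colon\qR\to\At_{E,\omega}$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf Statement 1:}
Let $\delta\colon[0,1]\ni t\mapsto\qi\cos t+\qj\sin t$ be an arc of the unit circle, and let $\lambda:=\gamma_{\dot\delta(1),1}$. The arc has length $1$ and total curvature $1$. By the first part of Lemma \ref{lem:bend}, the inequality
\begin{align*}
 |\eps(\delta)-\eps(\lambda)|\leq1
\end{align*}
holds for all $\eps=\iota(A^c)$, hence for all $\eps\in\At_{E,\omega}$. But the element $\eps^\pi\in\Ab_{E,\omega}$ of Lemma \ref{lem:cut} has $\eps^\pi(\delta)=1$ and $\eps^\pi(\lambda)=e^{-\pi\dot\delta(1)}=-1$.

\medskip\noindent
{\bf Statement 2:}
For $\eps\in\Ab_{E,\lin}$ and $\ell>0$, put $\psi(\ell):=\eps(\gamma_{-\qi,\ell})$. The element $(0,\qi)\in E$ fixes this curve. So $\psi(\ell)$ commutes with $\qi$ by \eqref{eq:inv}, and thus lies in $U(1)$. Subdivision and translation invariance give $\psi(\ell+\ell')=\psi(\ell')\psi(\ell)$, so $\psi$ extends uniquely to an element $R(\eps)\in\RB$.

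The map $R\colon\Ab_{E,\lin}\to\RB$ is continuous. It is injective by \eqref{eq:inv}, because each linear curve is a reparametrization of some $g\gamma_{-\qi,\ell}$. Moreover, $R(\iota(A^c))=\psi_c$, so the compact set $R(\At_{E,\lin})$ is dense and hence equals $\RB$. Injectivity now forces $\At_{E,\lin}=\Ab_{E,\lin}$. As a continuous bijection of compact Hausdorff spaces, $R$ is a homeomorphism.

\medskip\noindent
{\bf Statement 3:}
With $\ell$, $T$, $u$ attached to $\gamma$ as above, define $\varsigma\colon\qR\to\SU^{\Paths_\omega}$ by
\begin{align*}
 \varsigma(c)(\gamma):=h_\gamma(A^c)\qquad\text{and}\qquad
 \varsigma(\psi)(\gamma):=G_\gamma(\psi):=\big(\operatorname{Re}\psi(\ell)-T(\ell)\operatorname{Im}\psi(\ell)\big)\,u(\ell),
\end{align*}
where $\operatorname{Re}\psi(\ell)$ and $\operatorname{Im}\psi(\ell)$ are real numbers. The map $G_\gamma$ is continuous on $\RB$, and $G_\gamma(\psi_c)=e^{-c\ell T(\ell)}u(\ell)$. By the second part of Lemma \ref{lem:bend}, the continuous function $r_\gamma(c):=h_\gamma(A^c)-G_\gamma(\psi_c)$ extends continuously by $r_\gamma(\infty):=0$. The $\gamma$-component of $\varsigma$ is $G_\gamma\circ\beta+r_\gamma\circ\alpha$, so $\varsigma$ is continuous.

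For injectivity, note that $\varsigma(x)(\gamma_{-\qi,\ell})=\beta(x)(\ell)$ for all $x\in\qR$ and $\ell>0$. Thus $\varsigma(x)$ determines $\beta(x)$, and it remains to separate $c$ from $\psi_c$. On the arcs $\delta|_{[0,t]}$, the values of $\varsigma(c)$ solve $\dot h=-cTh$, while those of $\varsigma(\psi_c)$ solve \eqref{eq:y}. They cannot agree for all $t$, since $|K|=\frac12$ along $\delta$.

Hence $\varsigma$ is a homeomorphism onto a compact set. Since $\RR$ is dense in $\qR$, this set is the closure $\At_{E,\omega}$ of $\varsigma(\RR)=\iota(\Con_E)$.
\end{proof}

\begin{remark}
The proofs of Statements 1 and 3 apply unchanged to every $E$-invariant subset of $\Paths_\omega$ that contains $\Paths_\lin$ and the arcs $\delta|_{[0,t]}$. This covers the set of linear and circular curves, for which the proper inclusion is stated in \cite{Han} with the proof omitted. \hfill$\ddagger$
\end{remark}

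\section{Conclusions}
Theorem \ref{th:main} contains all assertions in \eqref{eq:main}. Its homeomorphisms agree with those of \cite{Han}, because they do so on the dense copies of $\RR$. The proof also gives a reason why quantization and reduction fail to commute. Invariance relates only congruent curves, whereas limits of invariant smooth connections obey an additional constraint, the first part of Lemma \ref{lem:bend}, which relates a bent curve to a straight one. Analyticity is needed only to ensure that a curve which is not straight meets each line in a null set of parameters.

\appendix
\section{Technical Proofs}

\subsection{The invariant smooth connections}
\label{app:inv}
By \eqref{eq:action}, each $A^c$ is invariant. Conversely, let $A$ be invariant. Translations show that $A_x$ is a linear map $A\colon\RR^3\to\RR^3$ independent of $x$. For a unit vector $w$, the choice $\sigma=w$ in \eqref{eq:action} shows that $A(w)$ commutes with $w$, so that $A(w)\in\RR w$. A linear map that preserves every line through the origin is a scalar, hence $A=A^c$ for some $c$.

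\subsection{The topology of the glued space}
\label{app:top}
In \cite{FleConf,Han}, the topology of $\qR$ is generated by the open subsets of $\RR$, the complements of compact subsets of $\RR$, and the sets $f^{-1}(U)\sqcup\hat f^{-1}(U)$. Here $U\subseteq\CC$ is open, $\hat f\in C(\RB)$, and $f(c)=\hat f(\psi_c)$ is the corresponding almost periodic function. The first two kinds are the preimages of open sets under $\alpha$. The third kind are the preimages under $\beta$ of a base of $\RB$. So this is the topology of Subsection \ref{sub:bohr}.

Consequently, $(\alpha,\beta)$ identifies $\qR$ with the union of the graph of $c\mapsto\psi_c$ and $\{\infty\}\times\RB$. This union is closed in the compact Hausdorff space $(\RR\cup\{\infty\})\times\RB$. Finally, the set of cluster points of $\psi_c$ as $|c|\to\infty$ is closed, non-empty by compactness, and stable under multiplication by every $\psi_{c'}$. Since the $\psi_{c'}$ are dense, this set is all of $\RB$. Thus $\RR$ is dense in $\qR$.

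\begin{thebibliography}{10}

\bibitem{AL}
A.~Ashtekar and J.~Lewandowski: Representation theory of analytic holonomy $C^*$-algebras. In: \emph{Knots and Quantum Gravity} (J.~Baez, ed.), Oxford University Press, 1994. arXiv:gr-qc/9311010.

\bibitem{Bishop}
R.~L.~Bishop: There is more than one way to frame a curve. \emph{Amer. Math. Monthly} {\bf 82} (1975), 246--251.

\bibitem{BK}
J.~Brunnemann and T.~A.~Koslowski: Symmetry reduction of loop quantum gravity. \emph{Class. Quantum Grav.} {\bf 28} (2011), 245014. arXiv:1012.0053.

\bibitem{Eng}
J.~Engle: Embedding loop quantum cosmology without piecewise linearity. \emph{Class. Quantum Grav.} {\bf 30} (2013), 085001. arXiv:1301.6210.

\bibitem{FleConf}
Ch.~Fleischhack: Loop quantization and symmetry: configuration spaces. \emph{Commun. Math. Phys.} {\bf 360} (2018), 481--521. arXiv:1010.0449.

\bibitem{FleKin}
Ch.~Fleischhack: Kinematical foundations of loop quantum cosmology. In: \emph{Quantum Mathematical Physics}, Birkh\"auser, 2016. arXiv:1505.04400.

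\bibitem{Han}
M.~Hanusch: Invariant connections in loop quantum gravity. \emph{Commun. Math. Phys.} {\bf 343} (2016), 1--38. arXiv:1307.5303.

\bibitem{HanThesis}
M.~Hanusch: \emph{Invariant Connections and Symmetry Reduction in Loop Quantum Gravity}. Dissertation, Universit\"at Paderborn, 2014. arXiv:1601.05531.

\bibitem{Kato}
T.~Kato: On the adiabatic theorem of quantum mechanics. \emph{J. Phys. Soc. Japan} {\bf 5} (1950), 435--439.

\bibitem{Rudin}
W.~Rudin: \emph{Fourier Analysis on Groups}. Interscience, New York, 1962.

\end{thebibliography}

\end{document}
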